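\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[Exact multiplicity of self-similar solutions]{Exact Multiplicity of Self-Similar Solutions to the Steady Navier--Stokes Equations in a Planar Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the self-similar solutions of the steady Navier--Stokes system in a planar sector with no-slip walls. For every half angle $\alpha\in(0,\pi)$, every flux and every $m\ge1$, we find the exact number of flows with $m$ outflow and $m+1$ inflow regions, and of flows with $m+1$ outflow and $m$ inflow regions. This settles the case left open in the existence theorem of Bang, Gui, Liu, Wang and Xie. The fluxes of flows with two outflow regions and one inflow region fill a half-line if and only if $\alpha$ does not exceed a critical angle $\alpha_\sharp<\pi$. For larger angles there is a gap. The proof rests on a polynomial system of differential equations satisfied along the curve of degenerate flows.
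\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study the steady Navier--Stokes system
\begin{equation}\label{NS}
-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0,\qquad \operatorname{div}\Bu=0
\end{equation}
in the sector $\Omega=\{(r,\theta):r>0,\ |\theta|<\alpha\}$, $0<\alpha<\pi$, under the no-slip and flux conditions
\begin{equation}\label{BC}
\Bu=0\ \text{ on }\partial\Omega\setminus\{0\},\qquad \int_{-\alpha}^{\alpha}(\Bu\cdot\Be_r)\,r\,d\theta=\Phi .
\end{equation}
A solution is self-similar (SS) if $\Bu$ and $p$ are homogeneous of degrees $-1$ and $-2$. By \cite[Section 2]{BGLWX}, the SS solutions of \eqref{NS}--\eqref{BC} are exactly the radial fields $\Bu=r^{-1}f(\theta)\Be_r$ for which
\begin{equation}\label{ODE}
f''+f^2+4f=b,\qquad f(\pm\alpha)=0,\qquad \int_{-\alpha}^{\alpha}f\,d\theta=\Phi
\end{equation}
holds with some constant $b$.

These flows go back to Jeffery \cite{Jeffery} and Hamel \cite{Hamel}. For their classification in the punctured plane, see \cite{Sverak,GW15}. In a sector, Rosenhead \cite{Rosenhead} expressed them by elliptic functions and computed their ranges of existence. Their bifurcations were investigated by expansions and computations in \cite{Fraenkel,BDZ}. Existence results under restrictions on the flux can be found in \cite{GPS,Kobayashi,GWhalf,LiPan}. The work closest to ours is that of Bang, Gui, Liu, Wang and Xie \cite{BGLWX}, which treats arbitrary fluxes and sorts the flows as follows.

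\begin{definition}
A nonzero SS solution has \emph{type $(m_+,m_-)$} if the sets $\{f>0\}$ and $\{f<0\}$ have $m_+$ and $m_-$ components in $(-\alpha,\alpha)$, respectively.
\end{definition}

Some notation is needed to describe their results and ours. If $m\ge1$ and $\alpha\ne m\pi/2$, exactly one solution of the equation in \eqref{ODE} has minimal period $2\alpha/m$ and satisfies $f(\pm\alpha)=f'(\pm\alpha)=0$; see Section \ref{sec2}. We denote its flux by $\Phi_m=\Phi_m(\alpha)$ and put $\Phi_m(m\pi/2)=0$. This number has the sign of $m\pi/2-\alpha$, and it is the maximum flux $\Phi^{(m,m)}_{max}(\alpha)$ of \cite{BGLWX}. We also let $\alpha_m$ be the root of $\tan2\alpha=2\alpha$ in $(\frac{m\pi}2,\frac{m\pi}2+\frac\pi4)$. Then
\begin{equation}\label{alpham}
2.24<\alpha_1<2.25,\qquad \alpha_m>3.5\quad(m\ge2).
\end{equation}

Existence and uniqueness for the types $(1,0)$, $(0,1)$ and $(m,m)$ are settled in \cite{BGLWX}, up to reflection in the last case. For the types $(m,m+1)$ and $(m+1,m)$, $m\geq1$, the main theorem \cite[Theorem 1.2]{BGLWX} gives a maximum flux such that a flow exists for every smaller flux and for no larger one. There is one exception. For type $(2,1)$ this dichotomy is obtained only for $\alpha\le\pi/2$, or more generally up to an implicitly defined angle, and larger angles are left open. The number of flows of these types is not determined there, although \cite[Theorem 1.3]{BGLWX} gives at least two flows of type $(m,m+1)$ in a certain range.

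Our first theorem identifies the maximum flux for type $(m+1,m)$ and resolves the exceptional case. The dichotomy turns out to be false in wide sectors.

\begin{theorem}\label{thmA}
There is an angle $\alpha_\sharp\in(\alpha_1,2.8)$ such that the following statements hold for $\alpha\in(0,\pi)$.
\begin{enumerate}
\item If $m\ge2$, or if $m=1$ and $\alpha\le\alpha_\sharp$, then an SS solution of type $(m+1,m)$ exists if and only if $\Phi<\Phi_{m+1}(\alpha)$.
\item If $\alpha>\alpha_\sharp$, there is a number $\varphi_3(\alpha)\in(\Phi_1(\alpha),0)$ such that an SS solution of type $(2,1)$ exists if and only if
\[
\Phi\in(-\infty,\varphi_3(\alpha)]\cup(0,\Phi_2(\alpha)).
\]
\end{enumerate}
In particular, $\alpha_\sharp$ is the largest $\alpha\in(0,\pi)$ that admits a flow of type $(2,1)$ with zero flux.
\end{theorem}

The second theorem gives the exact number of solutions.

\begin{theorem}\label{thmB}
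Let $\alpha\in(0,\pi)$ and $m\ge1$.
\begin{enumerate}
\item (Type $(m,m+1)$) Put $\Phi_m^+=\max\{\Phi_m,0\}$. If $m\ge2$ or $\alpha<\alpha_1$, there is $\Phi^{(m,m+1)}_{max}>\Phi_m^+$ such that the number of SS solutions is
\[
\begin{cases}
1,&\text{if }\Phi\le\Phi_m^+\text{ or }\Phi=\Phi^{(m,m+1)}_{max},\\
2,&\text{if }\Phi_m^+<\Phi<\Phi^{(m,m+1)}_{max},\\
0,&\text{if }\Phi>\Phi^{(m,m+1)}_{max}.
\end{cases}
\]
If $m=1$ and $\alpha\ge\alpha_1$, there is exactly one SS solution for $\Phi<0$ and none for $\Phi\ge0$.

\item (Type $(m+1,m)$) If $m\ge2$ or $\alpha\le\pi/2$, there is exactly one SS solution for $\Phi<\Phi_{m+1}$ and none for $\Phi\ge\Phi_{m+1}$.

\item (Type $(2,1)$, $\alpha>\pi/2$) There are angles $\frac\pi2<\alpha_c<\alpha_s<\alpha_\sharp$, with $\alpha_1<\alpha_s$, and continuous functions $\varphi_1$ on $(\alpha_1,\alpha_s]$, $\varphi_2$ on $(\alpha_c,\alpha_s]$ and $\varphi_3$ on $(\alpha_c,\pi)$ with the following properties.
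\begin{itemize}
\item For $\alpha<\alpha_s$, those that are defined satisfy $0<\varphi_1<\varphi_2<\varphi_3<\Phi_2$. At $\alpha_s$ one has $0<\varphi_1=\varphi_2<\varphi_3$.
\item One has $\Phi_1<\varphi_3<\Phi_2$, and $\varphi_3(\alpha)$ has the sign of $\alpha_\sharp-\alpha$.
\end{itemize}
Collect the sets in all rows of the table whose condition $\alpha$ satisfies. The number of SS solutions equals the number of these sets that contain $\Phi$.
\[
\begin{array}{ll}
\toprule
\pi/2<\alpha\le\alpha_c&(-\infty,\Phi_2)\\
\alpha_c<\alpha<\alpha_s&(-\infty,\varphi_3],\quad[\varphi_2,\varphi_3),\quad(\varphi_2,\Phi_2)\\
\midrule
\pi/2<\alpha\le\alpha_1&(\Phi_1,0)\\
\alpha_1<\alpha<\alpha_s&(\Phi_1,\varphi_1],\quad(0,\varphi_1)\\
\midrule
\alpha=\alpha_s&(-\infty,\varphi_3],\quad(\Phi_1,\varphi_3),\quad(0,\Phi_2)\setminus\{\varphi_1\}\\
\alpha_s<\alpha<\pi&(-\infty,\varphi_3],\quad(\Phi_1,\varphi_3),\quad(0,\Phi_2)\\
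\bottomrule
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Together with the results of \cite{BGLWX} on the types $(1,0)$, $(0,1)$ and $(m,m)$, Theorem \ref{thmB} determines the number of flows of each type with $|m_+-m_-|\le1$. This number never exceeds three. Three flows of the same type and flux occur only for type $(2,1)$, and they occur for some flux exactly when $\alpha_c<\alpha<\alpha_\sharp$.
\end{remark}

\begin{remark}
The inequality $\Phi^{(m+1,m+1)}_{max}\le\Phi^{(m+1,m)}_{max}$ in \cite[Theorem 1.3]{BGLWX} is an equality, and the supremum is not attained within type $(m+1,m)$. The non-uniqueness of type $(1,2)$ flows, proved there for $\alpha\le\pi/2$, occurs precisely for $\alpha<\alpha_1$.
\end{remark}

\begin{remark}
A rough numerical evaluation suggests $\alpha_c\approx2.21$, $\alpha_s\approx2.33$ and $\alpha_\sharp\approx2.46$. These values are neither proved nor used.
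\end{remark}

We regard the angle and the flux as a map on a two-parameter family of elliptic functions, and we analyze the zero set of its Jacobian. Several tools are borrowed. The two vector fields used to differentiate the family are, up to normalization, the classical operators for differentiating Weierstrass functions with respect to their invariants \cite{FS}. Counting solutions through the direction of each turning point is a standard strategy; see \cite{KLO}. Lemma \ref{atmost} uses the monotone eigenvalue argument from the theory of conjugate points. The main new ingredient is the closed system \eqref{Rdot}--\eqref{rhodot} on the zero set of the Jacobian. It reduces the global shape of this set to one polynomial inequality.

Section \ref{sec2} sets up the map and computes its derivatives. Flows of type $(m,m+1)$ are counted in Section \ref{sec3}. Section \ref{sec4} describes the degenerate flows of type $(m+1,m)$, and Section \ref{sec5} completes the proofs of both theorems.

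\section{Reduction of the problem to a planar map}\label{sec2}

Put $q(x)=\frac{\alpha^2}{6}(f(\alpha x)+2)$. Then \eqref{ODE} becomes
\begin{equation}\label{qeq}
q''=6(g-q^2),\qquad q(\pm1)=P:=\frac{\alpha^2}{3},\qquad \frac12\int_{-1}^1q\,dx=R:=\frac{\alpha^2}3+\frac{\alpha\Phi}{12},
\end{equation}
where $g$ is a free constant. There is a constant $e$ such that
\begin{equation}\label{energy}
q'^2=12gq-4q^3-2e .
\end{equation}
For a nonconstant periodic solution, the cubic has three real roots $q_3<q_2<q_1$ with sum zero, and $q$ oscillates between $q_2$ and $q_1$. Writing $\gamma=\sqrt g$, we have
\begin{equation}\label{roots}
e^2<16g^3,\qquad -\gamma<-\tfrac12q_1<q_2<\gamma<q_1 .
\end{equation}

\subsection{Parametrization of the flows}
Let $K$ and $E$ be the complete elliptic integrals with parameter $\kappa=k^2\in[0,1)$, and set
\[
U(y)=\frac{1+\kappa}3-\kappa\sn^2y=\frac{\kappa-2}{3}+\dn^2y .
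\]
This function has period $2K$ and solves $U''=6(G-U^2)$ with $G=(1-\kappa+\kappa^2)/9$. The nonconstant periodic solutions of the equation in \eqref{qeq} are the translates of $t^2U(tx)$, where
\[
t^2=q_1-q_3,\qquad \kappa=\frac{q_1-q_2}{q_1-q_3},\qquad g=t^4G .
\]

For $m\ge1$ and $(\kappa,\tau)\in S:=[0,1)\times[0,1]$, put $t=(m+\tau)K$. We introduce two families of even functions,
\[
\cO_m:\ q(x)=t^2U(tx-mK),\qquad \cI_m:\ q(x)=t^2U(tx-(m+1)K).
\]
In each family $P=q(1)$, $R=\int_0^1q\,dx$, $Y:=q'(1)$, $g$ and $e$ are analytic functions on $S$. In the interior of $S$ we have $Y<0$ for $\cO_m$ and $Y>0$ for $\cI_m$.

\begin{lemma}\label{param}
The SS solutions of type $(m+1,m)$, respectively $(m,m+1)$, correspond bijectively to the points of $(0,1)^2$ at which $P>0$ in the family $\cO_m$, respectively $\cI_m$. The angle and the flux are $\alpha=\sqrt{3P}$ and $\Phi=12(R-P)/\alpha$.
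\end{lemma}

\begin{proof}
A sign-changing solution of \eqref{ODE} has an interior maximum and an interior minimum, so its orbit is periodic. Hence $q$ is a translate of $t^2U(tx)$ for unique $t>0$ and $\kappa\in(0,1)$, and $q_2<P<q_1$. The intervals where $q>P$ and $q<P$ alternate, and two adjacent ones have total length $2K/t$. Let $2\tau K/t$ be the length of the last interval in $(-1,1)$. If there are $2m+1$ intervals, then $t=(m+\tau)K$. The function belongs to $\cO_m$ if $q>P$ on the last interval, and to $\cI_m$ otherwise. The converse is read off from the definitions.
\end{proof}

We next record the behavior at the boundary of $S$. On $\kappa=0$ one has $P=R=t^2/3$, that is, $\alpha=(m+\tau)\pi/2$ and $\Phi=0$. On $\tau\in\{0,1\}$ one has $t=jK$ with $j=m+\tau$, and $Y=0$. There $R=j^2h(\kappa)$, while $P=j^2\psi_+(\kappa)$ if $P=q_1$ and $P=j^2\psi_-(\kappa)$ if $P=q_2$, with
\[
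h=KE-\frac{2-\kappa}3K^2,\qquad \psi_+=\frac{1+\kappa}3K^2,\qquad \psi_-=\frac{1-2\kappa}3K^2 .
\]
All three functions equal $\pi^2/12$ at $\kappa=0$. Clearly $\psi_+'>0$ and $\psi_+\to\infty$ as $\kappa\to1$. Since $0<dK/d\kappa=\frac{1}{2(1-\kappa)}\int_0^K\cn^2y\,dy<\frac{K}{2(1-\kappa)}$, we also have $\psi_-'<0$, and $\psi_-(1/2)=0$. Thus for $\alpha\neq j\pi/2$ the equation $j^2\psi_\pm(\kappa)=\alpha^2/3$ determines the sign and $\kappa$ uniquely. The corresponding flux is $\Phi_j(\alpha)$.

The function $h$ is strictly decreasing (\cite[Appendix A]{GW15}; see also \cite[Lemma 4.4]{BGLWX}), and Legendre's relation gives $h(1/2)=\pi/4$. Hence
\begin{equation}\label{hbound}
4h(\kappa)>\pi\qquad\text{for }0\le\kappa<1/2 .
\end{equation}
Finally, $U\le-\frac13+\dn^2$ gives $R\le t\big((m+1)E-t/3\big)$. So $R$ is bounded above on $S$, and
\begin{equation}\label{proper}
R\to-\infty\quad\text{as }\kappa\to1,\text{ uniformly in }\tau .
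\end{equation}

\subsection{The Jacobian}
In the interior of $S$ we may use $a=q(0)$ and $g$ as coordinates. Then $e=6ga-2a^3$. Define
\[
D_0=2a\,\partial_a+4g\,\partial_g=t\,\partial_t,\qquad D_1=(4g-2a^2)\,\partial_a+e\,\partial_g ,
\]
where $\partial_t$ is taken at fixed $\kappa$. One checks that
\begin{equation}\label{comm}
D_0e=6e,\qquad D_1e=24g^2,\qquad [D_0,D_1]=2D_1 .
\end{equation}
Let $Z(x)=\int_0^xq$, $v_i=D_iq$ and $V_i(x)=\int_0^xv_i$. Then
\begin{equation}\label{vi}
\begin{aligned}
v_0&=xq'+2q,&V_0&=xq+Z,\\
v_1&=Zq'-2q^2+4g,\qquad&V_1&=Zq+\tfrac12q'+gx .
\end{aligned}
\end{equation}
Indeed, by \eqref{qeq} and \eqref{energy}, the stated functions solve $v_i''+12qv_i=6D_ig$ with $v_i(0)=D_ia$ and $v_i'(0)=0$. Introduce
\[
s=Y+2P,\qquad n=R+P,\qquad \delta=R-P,\qquad W=g-R^2+\tfrac12Y .
\]
Evaluation of \eqref{vi} at $x=1$ yields
\begin{equation}\label{table}
\begin{aligned}
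D_0P&=s,&D_1P&=RY-2P^2+4g,\\
D_0R&=n,&D_1R&=RP+\tfrac12Y+g=W+Rn,\\
D_0Y&=6(g-P^2)+3Y,\qquad&D_1Y&=6R(g-P^2)-3PY .
\end{aligned}
\end{equation}
The central quantity is $F=D_0P\,D_1R-D_0R\,D_1P$. By \eqref{table},
\begin{equation}\label{F}
F=sW+2n(Pn-2g)=Y\big(g-R^2+P+\tfrac12Y\big)+(P^2-g)(4R+2P).
\end{equation}
This formula extends $F$ analytically to $S$.

The quantity $\sigma=e/(4g^{3/2})$ depends only on $\kappa$, and
\[
\sigma=\frac{(1+\kappa)(1-2\kappa)(2-\kappa)}{2(1-\kappa+\kappa^2)^{3/2}},\qquad \frac{d\sigma}{d\kappa}=-\frac{27\kappa(1-\kappa)}{4(1-\kappa+\kappa^2)^{5/2}} .
\]
Since $D_1\sigma=6\gamma(1-\sigma^2)>0$, we have $D_1\kappa<0=D_0\kappa$. Consequently
\begin{equation}\label{jac}
F\text{ is a positive multiple of }P_\kappa R_\tau-P_\tau R_\kappa\text{ in }(0,1)^2 .
\end{equation}

\begin{lemma}\label{boundaryF}
\begin{enumerate}
\item Let $\kappa>0$, $\tau\in\{0,1\}$ and $P\ge0$. Then $F>0$ if $P=q_1$, and $F<0$ if $P=q_2$.
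\item Let $z=(m+\tau)\pi$, and let $j=m$ for $\cO_m$ and $j=m+1$ for $\cI_m$. With $\varepsilon=(-1)^j\kappa z^2/8$, one has, up to errors $O(\kappa^2)$,
\begin{equation}\label{small}
Y=-\varepsilon z\sin z,\qquad \delta=\varepsilon\Big(\frac{\sin z}z-\cos z\Big),\qquad F=\frac{\varepsilon z^3}{12}(z\cos z-\sin z).
\end{equation}
In particular, $F/\kappa$ is analytic on $S$. On the side $\kappa=0$ it vanishes only at $\alpha=\alpha_m$, and this zero is simple. For $\alpha<\alpha_m$ it is positive in $\cO_m$ and negative in $\cI_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $F=(P^2-g)(4R+2P)$. Since $R>q_2$, \eqref{roots} gives $2R+P>0$ in both cases, and it also gives the sign of $P^2-g$.

For (2), note that $U(y)=\sqrt G+\frac\kappa2\cos2y+O(\kappa^2)$ in $C^1$ on bounded intervals. Hence $q=\gamma+\varepsilon\cos zx+O(\kappa^2)$, with $\gamma=z^2/12+O(\kappa)$. Now substitute in \eqref{F}.
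\end{proof}

\subsection{Identities at degenerate points}
Suppose that $F=0$ and $n>0$ at a point of $(0,1)^2$. At this point define
\[
\ell=\frac{D_1R}{n},\qquad X=D_1-\ell D_0,\qquad \nu=\ell^2-g,\qquad C=6nW+s(s-n).
\]
Then $XP=XR=0$.

\begin{lemma}\label{ident}
At such a point $\nu\ne0$, and
\begin{equation}\label{ids}
XY=-6\nu n,\qquad Xg=-\nu s,\qquad D_0F=6\nu n^2,\qquad XF=-\nu C .
\end{equation}
If moreover $s\neq0$, the second derivative of $R$ along the level curve of $P$ is a positive multiple of $-\nu C/s$.
\end{lemma}

\begin{proof}
Put $w=\ell-R=W/n$. The equations $XR=0$ and $XP=0$ read
\[
Y=2\nu-2w(\ell-P),\qquad wY=4g-2P^2-2\ell P .
\]
The first one and \eqref{table} give
\[
XY=-6w(g-P^2)-3(P+\ell)Y=6\nu(w-P-\ell)=-6\nu n .
\]
The two together give $\frac12Y^2=\nu Y-(\ell-P)(4g-2P^2-2\ell P)$. Hence
\[
e=6gP-2P^3-\tfrac12Y^2=4g\ell-\nu s ,
\]
which says that $Xg=-\nu s$. If $\nu=0$, then $e^2=16g^3$, contrary to \eqref{roots}.

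By the commutation relation in \eqref{comm}, $D_0F=2F+sXn-nXs=-nXY=6\nu n^2$. Regarding \eqref{F} as a polynomial in $(P,R,Y,g)$, we get
\[
XF=(W+\tfrac12s)XY+(s-4n)Xg=-\nu C .
\]
Finally, the field $T=D_1-(D_1P/s)D_0$ satisfies $TP=0$ and $TR=F/s$. It equals $X$ at the given point, so $T^2R=XF/s$ there.
\end{proof}

\section{Type $(m,m+1)$ flows}\label{sec3}

Throughout this section we work in the family $\cI_m$. Part (1) of Theorem \ref{thmB} is a consequence of the following proposition.

\begin{pro}\label{propI}
For $\alpha\in(0,\pi)$, the flows of type $(m,m+1)$ form a curve parametrized by $\kappa\in(\kappa_0,1)$ for some $\kappa_0\ge0$. Their flux $\phi(\kappa)$ tends to $\Phi_m^+$ as $\kappa\to\kappa_0$ and to $-\infty$ as $\kappa\to1$. If $m\ge2$ or $\alpha<\alpha_1$, then $\phi$ increases strictly to a maximum and then decreases strictly. Otherwise $\phi$ is strictly decreasing.
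\end{pro}

The key point is that every turning point has the same direction.

\begin{lemma}\label{signsI}
If $P>0$ and $F=0$ at a point of $(0,1)^2$, then $s,n,\nu$ and $C$ are positive there.
\end{lemma}

\begin{proof}
Since $Y>0$, we have $s>0$. The mean of $q^2$ over a half period is $g$, so the mean of $q$ over a half period is less than $\gamma$. The interval $[0,1]$ consists of $m$ half periods followed by an initial part of an increasing one. Therefore $R<\gamma$. Also $R>-q_1/2>-\gamma$ by \eqref{roots}. It follows that $g-R^2>0$ and $W>0$.

We claim that $P<\gamma$. If $P\ge\gamma$, then \eqref{F} and \eqref{energy} give
\[
F=Y(g-R^2+P)+4gP-e+4R(P^2-g)>4gP-e-2q_1(P^2-g).
\]
The last expression is concave in $P$. It vanishes at $P=q_1$ and equals $4\gamma^3-e>0$ at $P=\gamma$. Hence $F>0$, a contradiction.

The equation $F=0$ now reads
\begin{equation}\label{F0}
(g-P^2)(4R+2P)=Y\big(g-R^2+P+\tfrac12Y\big)>0 .
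\end{equation}
Thus $2R+P>0$, and so $n>0$. Moreover,
\[
(\ell-\gamma)n=(\gamma-R)(\gamma-P)+\tfrac12Y>0,
\]
which gives $\nu>0$.

Since $s-n=Y-\delta$, the inequality $C>0$ follows once we show $Y\ge\delta$. Suppose that $0<Y<\delta$. Then $0<P<R<\gamma$ and $g-P^2>\gamma\delta$. By \eqref{F0},
\[
(g-P^2)(4R+2P)<\delta\big(g-P^2+\tfrac12n\big),\qquad\text{so}\qquad 4R+2P<\delta+\frac n{2\gamma}.
\]
But $\gamma=t^2\sqrt G\ge\pi^2/(4\sqrt{12})>1/2$. The right side is therefore less than $\delta+n=2R$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propI}]
For fixed $\kappa\in(0,1)$, the set of $\tau$ with $P>0$ is an interval ending at $\tau=1$. On it $P$ increases strictly, because $s>0$. Hence $P=\alpha^2/3$ has at most one solution $\tau\in(0,1)$, and it has one exactly when
\[
m^2\psi_-(\kappa)<\alpha^2/3<(m+1)^2\psi_+(\kappa).
\]
The second inequality holds since $\alpha<\pi$. The first defines an interval $(\kappa_0,1)$. If $\alpha<m\pi/2$, then $\kappa_0>0$ and the curve starts at $(\kappa_0,0)$ with flux $\Phi_m>0$. Otherwise $m=1$, and the curve starts at $(0,2\alpha/\pi-1)$ with flux $0$. The limit as $\kappa\to1$ follows from \eqref{proper}.

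By Lemmas \ref{ident} and \ref{signsI}, every critical point of $\phi$ is a nondegenerate maximum. So there is at most one. Since $TR=F/s$ and $T\kappa<0$, the sign of $\phi'$ is that of $-F$. We now apply Lemma \ref{boundaryF} at the starting point.

If $m\ge2$ or $\alpha<\alpha_1$, then $\phi'>0$ near $\kappa_0$, and there is exactly one maximum. If $m=1$ and $\alpha>\alpha_1$, then $\phi'<0$ near $\kappa_0$, and there is no critical point. For $m=1$ and $\alpha=\alpha_1$, a nondegenerate critical point would persist for slightly larger $\alpha$. Hence there is none in this case either.
\end{proof}

\section{Degenerate flows of type $(m+1,m)$}\label{sec4}

From now on we work in the family $\cO_m$. Let
\[
\Gamma=\{(\kappa,\tau)\in(0,1)^2:\ P>0,\ F=0\},\qquad R_0=\alpha_m^2/3 .
\]
Note that $R_0>5/3$ by \eqref{alpham}. This section proves the following description of $\Gamma$.

\begin{pro}\label{propGamma}
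The set $\Gamma$ is an analytic graph over $\kappa\in(0,1)$. It starts at the point of the side $\kappa=0$ where $P=R=R_0$. In the region $P>0$, one has $F>0$ below $\Gamma$ and $F<0$ above it. Along $\Gamma$,
\begin{equation}\label{bounds}
n>0,\qquad \nu<0,\qquad P>R_0-\tfrac12,\qquad R<R_0+\tfrac89 .
\end{equation}
There are $0<\kappa_s<\kappa_c<1$ for which the signs and the strict monotonicity along $\Gamma$ are as follows.
\[
\begin{array}{cccccc}
\toprule
\kappa&s&C&P&R&\delta\\
\midrule
(0,\kappa_s)&+&-&\nearrow&\nearrow&\nearrow\\
(\kappa_s,\kappa_c)&-&-&\searrow&\nearrow&\nearrow\\
(\kappa_c,1)&-&+&\nearrow&\searrow&\searrow\\
\bottomrule
\end{array}
\]
Moreover, $C<0$ at $\kappa_s$ and $s<0$ at $\kappa_c$. As $\kappa\to1$, one has $P\to\infty$ and $\delta\to-\infty$.
\end{pro}

We first show that $\Gamma$ has at most one branch.

\begin{lemma}\label{atmost}
For each $\kappa\in(0,1)$ there is at most one $\tau$ with $(\kappa,\tau)\in\Gamma$.
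\end{lemma}

\begin{proof}
Fix the solution $q(x)=\lambda^2U(\lambda x-mK)$ on the whole line, with $\lambda$ chosen so that $g=1$ and hence $e=4\sigma$. It decreases on $J=(x_0,x_1)$, where $x_0=mK/\lambda$ and $x_1=(m+1)K/\lambda$. Define $v_i$ and $V_i$ by \eqref{vi}, and let $\widetilde F=v_0V_1-v_1V_0$. By scaling, the values of $P$ and $F$ at $\tau=\lambda x/K-m$ are $x^2q(x)$ and $x^5\widetilde F(x)$. We must show that $\widetilde F$ has at most one zero in $J\cap\{q>0\}$.

Differentiating \eqref{energy} along $D_i$ gives $v_i'q'-v_iq''=L_i$, where
\[
L_0=24(q-\sigma),\qquad L_1=24(\sigma q-1).
\]
Let $c_0=24$ and $c_1=24\sigma$, so that $L_i'=c_iq'$ and $v_i''+12qv_i=c_i$. On $J$ define the matrix
\[
M_{ij}=L_j\frac{v_i}{q'}-c_jV_i\qquad(i,j=0,1).
\]
The difference $M_{01}-M_{10}$ equals $v_1'v_0-v_0'v_1-c_1V_0+c_0V_1$. This function has zero derivative on the line and vanishes at $x=0$, so $M$ is symmetric. Furthermore,
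\[
M_{ij}'=\frac{L_iL_j}{q'^2},\qquad \det M=-576(1-\sigma^2)\frac{\widetilde F}{q'} .
\]
As $L_0$ and $L_1$ are linearly independent on every interval, both eigenvalues of $M$ increase strictly. It therefore suffices to show that the smaller one is negative on $J\cap\{q>0\}$.

{\bf Case 1.} $q_2\ge0$. Lemma \ref{boundaryF} gives $\widetilde F(x_1)<0$. So $\det M<0$ near $x_1$, and the smaller eigenvalue is negative on all of $J$.

{\bf Case 2.} $q_2<0$, that is, $\sigma<0$. Let $x_2$ be the zero of $q$ in $J$, and put $\xi=(1,-\sigma)$. Since $L_0-\sigma L_1=24(1-\sigma^2)q$, we have
\[
\xi^TM(x_2)\xi=-24(1-\sigma^2)\Big(Z(x_2)-\sigma x_2-\tfrac12|\sigma|\,|q'(x_2)|\Big).
\]
The identity $(qq')'=\frac52q'^2-12(q-\sigma)$ gives $Z(x_2)-\sigma x_2=\frac5{24}\int_0^{x_2}q'^2dx$. By \eqref{energy}, $q_1>\sqrt3$, and $|q'|\ge|q'(x_2)|$ whenever $0\le q\le\sqrt3$. Because $m\ge1$, the function $q$ traverses $[0,\sqrt3]$ at least twice on $[0,x_2]$. Thus
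\[
Z(x_2)-\sigma x_2\ge\frac{5\sqrt3}{12}|q'(x_2)|>\frac12|q'(x_2)| .
\]
Hence $\xi^TM(x_2)\xi<0$, and the smaller eigenvalue is negative on $(x_0,x_2]$.
\end{proof}

On the part of $\Gamma$ where $n>0$, let a dot denote differentiation along the field
\[
\Lambda=-X-\frac{C}{6n^2}D_0 .
\]
By \eqref{ids} we have $\Lambda F=0$, so $\Lambda$ is tangent to $\Gamma$. Also $\dot\kappa=-D_1\kappa>0$. Put $\rho=1-s/n=(\delta-Y)/n$.

\begin{lemma}\label{system}
On this part of $\Gamma$,
\begin{equation}\label{slopes}
\dot R=-\frac C{6n},\qquad \dot P=(1-\rho)\dot R,\qquad \dot\delta=\rho\dot R,\qquad \dot n=(2-\rho)\dot R,
\end{equation}
and
\begin{align}
(3+\rho)\dot R&=2\delta(3R-\delta-1)+\tfrac16(2R-\delta)\,\rho(3-\rho)(5+\rho),\label{Rdot}\\
\dot\rho&=6R\rho+\delta(\rho^2-4\rho-3)-\tfrac16\rho^2(\rho-1)^2 .\label{rhodot}
\end{align}
At a point where $C=0$, one has
\begin{equation}\label{Cdot}
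\dot C=6\nu n^2(5-3\rho).
\end{equation}
\end{lemma}

\begin{proof}
The formulas \eqref{slopes} follow from $XP=XR=0$ and \eqref{table}. Write $\eta=s/n=1-\rho$, $\beta=\eta(1-\eta)/6$ and $w=W/n$. From the definitions,
\[
C=6n^2(w-\beta),\qquad g=nw+R^2+P-\tfrac12\eta n,\qquad \nu=w^2+w\delta-P+\tfrac12\eta n .
\]
The equation $F=0$ reads $\eta nw+2Pn-4g=0$, that is,
\[
(4-\eta)nw=-2\delta(2R+P)-4P+2\eta n .
\]
Since $\dot R=n(\beta-w)$ and $4P=2n-2\delta$, we obtain
\[
(4-\eta)\dot R=2\delta(2R+P-1)+2n\rho+(4-\eta)n\beta ,
\]
which is \eqref{Rdot}.

Next, \eqref{table} gives $D_0n=n+s$ and $D_0s=6(g-P^2-P)+5s$. Hence $D_0s-\eta D_0n=6n(w+\delta+\beta)$. Using $Xs=-6\nu n$ and $Xn=0$, we find
\[
\dot\eta=6\nu-6(w-\beta)(w+\delta+\beta)=-6P+3\eta n+6\beta\delta+6\beta^2 ,
\]
which is \eqref{rhodot}.

Finally, where $C=0$ we have
\[
\dot C=-XC=-(2n+2s)XY-6nXg=6\nu n(2n+3s),
\]
which is \eqref{Cdot}.
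\end{proof}

The next lemma contains the only estimate of this system that we need.

\begin{lemma}\label{poly}
Let $R\ge5/3$, $0<\rho\le4$ and $0\le\delta\le\rho/3$. Then the quantities given by \eqref{Rdot} and \eqref{rhodot} satisfy
\[
\dot\rho>0,\qquad 9\dot R<(4-\rho)\dot\rho .
\]
\end{lemma}

\begin{proof}
The right side of \eqref{rhodot} decreases with $\delta$. The right side of \eqref{Rdot} increases with $\delta$, since its derivative is
\[
6R-4\delta-2-\tfrac16\rho(3-\rho)(5+\rho)\ge10-\tfrac{16}3-2-\tfrac{200}{81}>0 .
\]
So we may take $\delta=\rho/3$. Then $6\dot\rho/\rho=36R-6-9\rho+\rho^2(4-\rho)>0$, and
\[
\frac{6(3+\rho)}{\rho}\big[(4-\rho)\dot\rho-9\dot R\big]=18R(3+4\rho-\rho^2)+\rho^5-5\rho^4-2\rho^3+39\rho^2-57\rho-36 .
\]
The coefficient of $R$ is positive. For $R=5/3$ the right side equals
\[
54+\rho\big(63-\rho^3(5-\rho)\big)+\rho^2(9-2\rho).
\]
Since $\rho^3(5-\rho)\le(15/4)^3(5/4)<66$, this exceeds $54-3\rho>0$.
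\end{proof}

\begin{proof}[Proof of Proposition \ref{propGamma}]
{\bf Step 1.} {\it The start of the curve.} Apply the implicit function theorem to $F/\kappa$. By Lemma \ref{boundaryF}, an analytic arc of $\Gamma$ issues from the point of the side $\kappa=0$ with $P=R=R_0$. Let $(0,\bar\kappa)$ be the largest interval over which it continues as an analytic graph in $\Gamma$ with $n>0$. For small $\kappa$ we have $D_0F<0$. Lemma \ref{ident} then shows that $\nu<0$ on all of $(0,\bar\kappa)$.

On this arc $z=2\alpha_m+O(\kappa)$. By \eqref{small}, $\delta=O(\kappa^2)$ and $\rho=c\kappa+O(\kappa^2)$ with $c>0$. Hence \eqref{Rdot} and \eqref{slopes} give $\dot R>0$ and $\dot\delta>0$ for small $\kappa$. In particular, for small $\kappa$,
\begin{equation}\label{trap}
0<\rho<4,\qquad 0<\delta<\rho/3 .
\end{equation}

{\bf Step 2.} {\it The part where $R$ increases.} Let $(0,\kappa_c)$ be the largest initial subinterval of $(0,\bar\kappa)$ on which $\dot R>0$. There $R>R_0>5/3$. As long as \eqref{trap} holds, Lemma \ref{poly} allows us to use $\rho$ as a parameter and gives
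\[
0<\frac{dR}{d\rho}<\frac{4-\rho}9 .
\]
Integrating, and using \eqref{slopes}, we obtain
\[
0<\delta<\frac{\rho^2(6-\rho)}{27}\le\frac\rho3,\qquad R<R_0+\frac89,
\]
and
\[
P>R_0-\int_1^4\frac{(\rho-1)(4-\rho)}9\,d\rho=R_0-\frac12 .
\]
The value $\rho=4$ cannot be reached while $\dot R\ge0$, because Lemma \ref{poly} would give $\dot R<0$ there. Hence \eqref{trap} and these bounds hold on $(0,\kappa_c)$, and also at $\kappa_c$ if $\kappa_c<\bar\kappa$. In particular $P>1$ and $n=2P+\delta>2$.

{\bf Step 3.} {\it The part where $R$ decreases.} Suppose $\kappa_c<\bar\kappa$, so that $\dot R=C=0$ at $\kappa_c$. The first term on the right of \eqref{Rdot} is positive there, which forces $\rho>3$. By \eqref{Cdot}, $\dot C>0$ at $\kappa_c$.

We claim that $C>0$ and $\rho>2$ on $(\kappa_c,\bar\kappa)$. As long as this is true, $P$ and $n$ increase by \eqref{slopes}. Consider a first point where it fails. If $C=0$ there, then \eqref{Cdot} gives $\dot C>0$. If $\rho=2$ there, then \eqref{rhodot} gives $\dot\rho=5n+2P-\frac23>0$. Both are impossible, and the claim follows. Thus \eqref{bounds} holds on $(0,\bar\kappa)$, with $P>1$ and $n>2$.

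{\bf Step 4.} {\it Continuation.} If $\bar\kappa<1$, the graph has a limit point $(\bar\kappa,\bar\tau)$ with $F=0$, $P\ge1$ and $n\ge2$. Lemma \ref{boundaryF} gives $0<\bar\tau<1$, and Lemma \ref{ident} gives $D_0F\ne0$. The implicit function theorem and Lemma \ref{atmost} then extend the graph beyond $\bar\kappa$, a contradiction. Hence $\bar\kappa=1$, and the graph is all of $\Gamma$ by Lemma \ref{atmost}.

For fixed $\kappa$, the set of $\tau$ with $P>0$ is an interval. So the sign of $F$ on either side of $\Gamma$ follows from $D_0F<0$. By \eqref{proper}, $R\to-\infty$ along $\Gamma$. This forces $\kappa_c<1$, and also $P=n-R\to\infty$ and $\delta\to-\infty$.

Finally, $\rho$ increases from $0$ to a value above $3$ on $(0,\kappa_c]$ and stays above $2$ afterwards. So $s=n(1-\rho)$ has a single zero $\kappa_s$, and $\kappa_s<\kappa_c$. The table now follows from \eqref{slopes}.
\end{proof}

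\section{Type $(m+1,m)$ flows}\label{sec5}

We now prove Parts (2) and (3) of Theorem \ref{thmB} and deduce Theorem \ref{thmA}. First we translate Proposition \ref{propGamma} into the variables $\alpha=\sqrt{3P}$ and $\Phi=12\delta/\alpha$.

On $\Gamma$ we have $\alpha^2>\alpha_m^2-\frac32$. For $m\ge2$ this exceeds $\pi^2$ by \eqref{alpham}. Thus no flow with $m\geq2$ and $\alpha<\pi$ lies on $\Gamma$.

Let $m=1$. Then $\alpha>\pi/2$ and $R<2.6$ on $\Gamma$. Denote the values of $\alpha$ at $\kappa_s$ and $\kappa_c$ by $\alpha_s$ and $\alpha_c$. Along $\Gamma$ the angle rises from $\alpha_1$ to $\alpha_s$, falls to $\alpha_c$, and then rises to infinity. On these three pieces the flux is a continuous function of $\alpha$, which we call $\varphi_1$, $\varphi_2$ and $\varphi_3$, respectively.

Since $\delta$ increases from $0$ on $(0,\kappa_c]$, the functions $\varphi_1$ and $\varphi_2$ are positive. For the same reason $\varphi_1<\varphi_2$ on their common domain, except for equality at $\alpha_s$. On $(\kappa_c,1)$ the function $\delta$ has exactly one zero. We define $\alpha_\sharp$ as the angle at this zero, so $\varphi_3(\alpha)$ has the sign of $\alpha_\sharp-\alpha$. At the points defining $\alpha_s$ and $\alpha_\sharp$ we have $P\le R<2.6$, so both angles are less than $2.8$. The flow with flux $\Phi_2(\alpha)$ has $R=4h(\kappa)$ with $\kappa<1/2$, so $R>\pi$ by \eqref{hbound}. Therefore
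\begin{equation}\label{below}
\varphi_i(\alpha)<\Phi_2(\alpha)\qquad(i=1,2,3)
\end{equation}
whenever $\alpha<\pi$ and $\varphi_i(\alpha)$ is defined.

Now fix $m\ge1$ and $\alpha\in(0,\pi)$, and let $\cL=\{(\kappa,\tau)\in(0,1)^2:P=\alpha^2/3\}$. We call the components of $\cL\setminus\Gamma$ \emph{arcs}. By \eqref{jac}, each arc is a trajectory of the nonvanishing field
\[
H=-P_\tau\,\partial_\kappa+P_\kappa\,\partial_\tau,
\]
and $HR$ has the sign of $F$. The flux is therefore strictly monotone on each arc, so each arc has an \emph{upper end} and a \emph{lower end}.

Call a point \emph{special} if it lies in $\cL\cap\Gamma$, or if it lies on a side of $S$ and has $P=\alpha^2/3$. There are finitely many special points. If the flux has a finite limit at an end of an arc, then $\kappa$ stays away from $1$ by \eqref{proper}. The limit set of that end is then connected and consists of special points, so it is a single special point. At any other end the flux tends to $-\infty$.

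\begin{lemma}\label{ends}
The ends of arcs at special points are exactly the following. All rows except the first occur only for $m=1$.
\[
\begin{array}{llcc}
\toprule
\text{range of }\alpha&\text{flux}&\text{upper ends}&\text{lower ends}\\
\midrule
(0,\pi)&\Phi_{m+1}&1&0\\
(\pi/2,\pi)&\Phi_1&0&1\\
(\pi/2,\alpha_1]&0&1&0\\
(\alpha_1,\pi)&0&0&1\\
\midrule
(\alpha_1,\alpha_s)&\varphi_1&2&0\\
(\alpha_c,\alpha_s)&\varphi_2&0&2\\
(\alpha_c,\pi)&\varphi_3&2&0\\
\alpha=\alpha_c&\text{flux at }\kappa_c&1&1\\
\alpha=\alpha_s&\varphi_1=\varphi_2&2&2\\
\bottomrule
\end{array}
\]
The first four rows are points on the sides of $S$, and the last five are points of $\Gamma$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it The sides of $S$.} On $\tau=1$ we have $P=(m+1)^2\psi_-$. So there is exactly one special point, and its flux is $\Phi_{m+1}$. Since $P_\kappa<0$ there, exactly one arc ends at this point, and $H$ points into $S$. Lemma \ref{boundaryF} gives $F<0$, so this is an upper end.

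On the other two sides $P\ge m^2\pi^2/12$. They contain special points only if $m=1$ and $\alpha\ge\pi/2$. For $\alpha=\pi/2$ the only such point is the corner $(0,0)$. There $P_\kappa>0$ and $P_\tau>0$, so no arc ends at it.

Let $\alpha>\pi/2$. On $\tau=0$ there is one special point, with flux $\Phi_1$. There $P_\kappa>0$, the field $H$ points into $S$, and $F>0$. This is a lower end.

On $\kappa=0$ there is one special point, with flux $0$. There $P_\tau>0$, so one arc ends at it and $H$ points out of $S$. By Lemma \ref{boundaryF}, $F>0$ on this arc if $\alpha<\alpha_1$, and $F<0$ if $\alpha>\alpha_1$. If $\alpha=\alpha_1$, the point is the starting point of $\Gamma$. Since $P$ initially increases along $\Gamma$ and $P_\tau>0$, the arc lies below $\Gamma$, so $F>0$. This gives the third and fourth rows.

{\bf Step 2.} {\it Points of $\Gamma$ with $s\ne0$.} Near such a point $\cL$ is a smooth graph over $\kappa$, so two arcs end there. If $C\ne0$, Lemma \ref{ident} and the signs in Proposition \ref{propGamma} show that the flux along $\cL$ has a strict maximum on the first and third pieces of $\Gamma$. On the second piece it has a strict minimum.

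At $\kappa_c$, the restriction of $P$ to $\Gamma$ has a strict local minimum. Hence the graphs $\cL$ and $\Gamma$ touch without crossing. The function $F$ has the same sign on both arcs, so the flux is monotone through the point.

{\bf Step 3.} {\it The point $\kappa_s$.} Here $n>0$, so the level curves of $R$ foliate a neighborhood. They are transversal to $\Gamma$, because $\dot R>0$. Their tangent field $T_*=D_1-(D_1R/n)D_0$ satisfies $T_*P=-F/n$, and on $\Gamma$ near $\kappa_s$ it satisfies $T_*^2P=\nu C/n>0$. Thus $P$ is locally strictly convex on each of these curves, with its minimum on $\Gamma$.

The restriction of $P$ to $\Gamma$ has a strict local maximum at $\kappa_s$. Hence the level curve of $R$ through this point meets $\cL$ locally only there, and every other nearby level curve meets $\cL$ in exactly two nearby points. This gives two upper and two lower ends.
\end{proof}

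\begin{proof}[Proof of Parts (2) and (3) of Theorem \ref{thmB}]
Every arc has its upper end at a special point, so there are finitely many arcs. An arc with end values $\Phi_-<\Phi_+$ contains $\one_{\{\Phi<\Phi_+\}}-\one_{\{\Phi\le\Phi_-\}}$ points of flux $\Phi$; here $\Phi_-=-\infty$ is allowed. We sum over the arcs and add the points of $\cL\cap\Gamma$. By Lemma \ref{param}, the result is the number $\mathcal N$ of flows of type $(m+1,m)$ with flux $\Phi$.

If $m\ge2$ or $\alpha\le\pi/2$, only the first row of Lemma \ref{ends} occurs. Then $\mathcal N=\one_{\{\Phi<\Phi_{m+1}\}}$, which proves Part (2).

Let $m=1$ and $\alpha>\pi/2$. Write $\chi(c)=\one_{\{\Phi<c\}}+\one_{\{\Phi\le c\}}$. Lemma \ref{ends} gives
\begin{equation}\label{count}
\begin{aligned}
\mathcal N={}&\one_{\{\Phi<\Phi_2\}}-\one_{\{\Phi\le\Phi_1\}}+\one_{\{\alpha\le\alpha_1\}}\one_{\{\Phi<0\}}-\one_{\{\alpha>\alpha_1\}}\one_{\{\Phi\le0\}}\\
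&+\one_{\{\alpha_1<\alpha<\alpha_s\}}\chi(\varphi_1)-\one_{\{\alpha_c<\alpha<\alpha_s\}}\chi(\varphi_2)+\one_{\{\alpha>\alpha_c\}}\chi(\varphi_3)\\
&-\one_{\{\alpha=\alpha_s\}}\one_{\{\Phi=\varphi_1\}} .
\end{aligned}
\end{equation}
The point $\kappa_c$ contributes zero to this sum.

It remains to order the special values. Let $\alpha_c<\alpha\le\alpha_s$. Two arcs have a lower end with flux $\varphi_2$, and their upper ends have larger flux. These upper ends cannot have flux $0$ or $\varphi_1$, and only one upper end has flux $\Phi_2$. So at least one of them lies on the third piece of $\Gamma$, and $\varphi_3>\varphi_2>0$. In particular $\varphi_3(\alpha_s)>0$, which gives $\alpha_s<\alpha_\sharp$.

For $\alpha>\alpha_s$, the same argument applies to the two arcs with lower ends at the fluxes $\Phi_1$ and $0$. It gives $\varphi_3>\Phi_1$. With these inequalities, \eqref{below} and $\Phi_1<0<\Phi_2$, formula \eqref{count} is the table in Part (3).
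\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have shown that $\alpha_1<\alpha_s<\alpha_\sharp<2.8$. For $m\ge2$ or $\alpha\le\pi/2$, the assertion is contained in Part (2) of Theorem \ref{thmB}. For $m=1$ and $\alpha>\pi/2$, take the union of the sets in Part (3). It equals $(-\infty,\Phi_2)$ if $\alpha\le\alpha_s$, and $(-\infty,\varphi_3]\cup(0,\Phi_2)$ if $\alpha>\alpha_s$. The latter set is $(-\infty,\Phi_2)$ exactly when $\varphi_3\ge0$, that is, when $\alpha\le\alpha_\sharp$. For $\alpha>\alpha_\sharp$ we have $\Phi_1<\varphi_3<0$, and no flow of type $(2,1)$ has flux in $(\varphi_3,0]$.
\end{proof}

\end{document}
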